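# Ground states and collisions of oscillatons in three component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillatons are localized states of an attractive spin-1 condensate whose Zeeman populations oscillate in time. Let γ be the ratio of the spin coupling to the density coupling. For −1 < γ < 1 we prove that the oscillaton is the state of lowest energy at given atom number and given length of the total spin. It is unique up to symmetries and orbitally stable under all three component perturbations. The value γ = 1 is a sharp threshold. We then prove that two oscillatons with large momenta ±p survive their collision at least until time $e^p$, and we find the transferred spin explicitly. Finally we prove that a polar soliton is set into oscillation by such a collision, and we compute its frequency without fitted parameters.

## I. Introduction

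In an optical trap the spin of a Bose–Einstein condensate is a dynamical variable [1]. For spin 1 and equal coupling constants, γ = 1, the one dimensional mean field equations are integrable [2]. The real stationary states of that case have recently been classified [3]. Polar and ferromagnetic solitons persist for other couplings, where their stability has been studied by linearization, perturbation theory and simulation [4].

Szańkowski, Trippenbach, Infeld and Rowlands [5,6] observed numerically that collisions turn these solitons into *oscillatons*, which then survive further collisions. They reduced the profile to two ordinary differential equations and solved these approximately near the polar and ferromagnetic limits, with chemical potentials fitted to the simulations (see also [7]). The same equations describe two component vector solitons [8], for which the set of energy minimizers is known to be stable [9].

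Those stability results leave out the $m=0$ component. The theory of spinor ground states [10–12] includes it, but prescribes only the longitudinal magnetization. For ferromagnetic coupling, γ > 0, that constraint selects a rotated ferromagnetic soliton, so it misses all other oscillatons. For collisions, the closest rigorous result we know concerns fast scalar solitons in an external potential, up to times of order $\ln p$ [13].

Here we prescribe the whole spin vector. A rearrangement of matrix valued functions then gives a sharp energy inequality which is saturated only by oscillatons. The same inequality controls the fragments of a collision for exponentially long times.

Section II introduces the matrix form of the problem. Section III treats a single oscillaton and Section IV treats collisions. An auxiliary uniqueness proof is given in the Appendix.

## II. General considerations

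### A. Matrix form

In the units of [6] the spinor $\Phi=(\Phi_1,\Phi_0,\Phi_{-1})^T$ obeys

$$i\Phi_t+\Phi_{xx}+\mathcal N(\Phi)=0,\qquad \mathcal N(\Phi)=(n+\gamma\,\mathbf f\cdot\hat{\mathbf f})\Phi .\tag{1}$$

Here $\hat{\mathbf f}$ are the spin-1 matrices, $n=\Phi^\dagger\Phi$ and $\mathbf f=\Phi^\dagger\hat{\mathbf f}\Phi$, so that $|\mathbf f|\le n$. The equation is globally well posed in $H^1(\mathbb R)$. It conserves

$$N=\int n,\qquad \mathbf F=\int\mathbf f,\qquad E=\int(|\Phi_x|^2-W),\qquad W=\tfrac12(n^2+\gamma|\mathbf f|^2).$$

We put $F=|\mathbf F|$ and write $E_\gamma$ when the coupling varies. Following [2], we introduce

$$Q=\begin{pmatrix}\Phi_1&\Phi_0/\sqrt2\\ \Phi_0/\sqrt2&\Phi_{-1}\end{pmatrix},\qquad \rho=QQ^\dagger=\tfrac12(n+\mathbf f\cdot\boldsymbol\sigma).$$

Then

$$E=\int\Big[\operatorname{tr}Q_xQ_x^\dagger-\frac{1-\gamma}2(\operatorname{tr}\rho)^2-\gamma\operatorname{tr}\rho^2\Big].\tag{2}$$

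We use these formulas for Hermitian matrix fields as well. Gauge transformations and spin rotations act as $Q\mapsto UQU^T$ with $U\in U(2)$. The matrix $M=\int\rho$ has eigenvalues $N_\pm=(N\pm F)/2$.

### B. Oscillaton profiles

An oscillaton [6] is a solution $Q=U\operatorname{diag}(\eta_+e^{i\mu_+t},\eta_-e^{i\mu_-t})U^T$, where

$$\eta_\pm''=(\mu_\pm-V_\pm)\eta_\pm,\qquad V_\pm=(1+\gamma)\eta_\pm^2+(1-\gamma)\eta_\mp^2 .\tag{3}$$

Its populations oscillate with frequency $\omega=\mu_+-\mu_-$. We call it *fundamental* if $\eta_\pm\in H^1$ are nonnegative, even and nonincreasing in $|x|$. A *copy* of it is any field $U\operatorname{diag}(\eta_+,\eta_-)(x-y)U^T$. The ferromagnetic soliton has $\eta_-=0$. The polar soliton has

$$\eta_\pm=A/\sqrt2,\qquad A=\sqrt2\,k\operatorname{sech}kx,\qquad N=4k .$$

Let $e(N,F)$, also written $e(M)$, be the infimum of $E$ over real *diagonal* fields $\operatorname{diag}(u_+,u_-)$ with $\int u_\pm^2=N_\pm$. The next lemma concerns only the two component system and is auxiliary. For existence compare [9].

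**Lemma 1.** *Let $|\gamma|<1$, $N>0$ and $0\le F\le N$. There is exactly one fundamental profile with $\int\eta_\pm^2=N_\pm$. Its translates are the only nonnegative diagonal minimizers. The function $e$ is negative, and it is locally Lipschitz up to $N=0$.*

*Proof.* Wide trial functions give $e<0$. By the Gagliardo–Nirenberg inequality a minimizing sequence is bounded in $H^1$. After symmetric decreasing rearrangement, a subsequence converges weakly in $H^1$ and strongly in $L^4$ to a pair with energy at most $e$.

Suppose a component $u$ has lost mass. Replace it by $\sqrt{u^2+v^2}$, where $v$ is the ferromagnetic soliton with the missing mass. The kinetic energy is subadditive and all couplings are attractive, so the energy falls strictly. Restoring all the mass would thus give an energy below $e$. Hence no mass is lost, and the limit is a fundamental minimizer. Uniqueness of the fundamental profile is proved in the Appendix.

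Any nonnegative minimizer therefore rearranges into $(\eta_+,\eta_-)$ with no loss of kinetic energy. A nonzero $\eta_\pm$ has no critical point except $x=0$ (see the Appendix), so by [14] each $u_\pm$ is a translate of $\eta_\pm$. The centres agree, since otherwise $\int u_+^2u_-^2$ would be smaller.

Finally, (3) and $\mu_\pm>0$ give $\int\eta_\pm'^2\le CN_\pm$. With the normalized shapes held fixed, $E$ is thus a quadratic polynomial in the masses with locally bounded coefficients. For an empty component any fixed shape may be used. This gives the Lipschitz bound. ∎

## III. The oscillaton as a ground state

### A. One oscillaton

Define the energy excess $\mathcal E[\Phi]=E[\Phi]-e(N[\Phi],F[\Phi])$.

**Theorem 1.** *Let $-1<\gamma<1$.*

*(a) Every nonzero $\Phi\in H^1(\mathbb R;\mathbb C^3)$ satisfies $\mathcal E[\Phi]\ge0$. Equality holds exactly for copies of the fundamental oscillaton with the same $N$ and $F$.*

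*(b) If $N[\Phi^{(l)}]\to N>0$, $F[\Phi^{(l)}]\to F$ and $\mathcal E[\Phi^{(l)}]\to0$, then the $H^1$ distance from $\Phi^{(l)}$ to the copies of that oscillaton tends to zero.*

*(c) Every fundamental oscillaton is orbitally stable: a solution of (1) which starts sufficiently close to it in $H^1$ stays close to its copies for all time.*

The main difficulty is the ferromagnetic range. We need one fact about Hermitian matrices, with $|X|=\sqrt{X^2}$. Expansion in eigenvectors gives $\operatorname{tr}XY\le\operatorname{tr}|X||Y|$. Hence $X\mapsto|X|$ is a contraction in the Hilbert–Schmidt norm [15], and it does not increase kinetic energy.

**Lemma 2.** *Let $0\le\gamma<1$, let $I=(-\ell,\ell)$ with $\ell\le\infty$, and let $M$ be positive definite. Suppose $R(x)\ge0$ minimizes (2) among Hermitian fields in $H_0^1(I)$ with $\int R^2=M$. Then $R$ is diagonal in a fixed basis.*

*Proof.*

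*1. Full rank.* The constraint is regular. Indeed, if a Hermitian $\Lambda$ satisfies $\Lambda R+R\Lambda\equiv0$, then $\operatorname{tr}\Lambda R\Lambda=0$. This gives $R\Lambda=0$, then $M\Lambda=0$, and so $\Lambda=0$. There is therefore a Hermitian multiplier with

$$R''=\tfrac12(\Lambda R+R\Lambda)-(1-\gamma)nR-2\gamma R^3 ,\tag{4}$$

and $R$ is real analytic in $I$.

Suppose $\det R\equiv0$, and take a smooth unit null vector $v$ on an interval where $R\neq0$. Equation (4) gives $v^\dagger R''v=0$. Differentiating $Rv=0$ twice gives $v^\dagger R''v=2v'^\dagger Rv'$. Thus $v'$ is parallel to $v$ and the null direction is constant. By analyticity $Mv=0$, which is impossible. So $R>0$ outside a discrete set.

*2. Symmetry.* We use a matrix version of the two point rearrangement [16]. Extend $R$ by zero, fix $a\in I$ and put

$$X=\tfrac12[R(x)+R(2a-x)],\qquad Y=\tfrac12[R(x)-R(2a-x)].$$

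Replace $R$ by $X+|Y|$ on the side of $a$ containing the origin, and by $X-|Y|$ on the other side. For $a=0$ either choice will do. Where $R(x)=0$ we have $|Y|=X$, so the new field again lies in $H^1_0(I)$.

Summing over the pair of points $x$ and $2a-x$, we have

$$\begin{aligned}
\sum R^2&=2(X^2+Y^2),\\
\sum\operatorname{tr}R'^2&=2\operatorname{tr}(X'^2+Y'^2),\\
\sum(\operatorname{tr}R^2)^2&=2[\operatorname{tr}(X^2+Y^2)]^2+8(\operatorname{tr}XY)^2,\\
\sum\operatorname{tr}R^4&=2\operatorname{tr}(X^4+Y^4+4X^2Y^2)+4\operatorname{tr}XYXY .
\end{aligned}$$

The substitution $Y\to|Y|$ thus preserves the whole matrix $M$ and does not increase the kinetic energy. In a basis where $Y=\operatorname{diag}(y_1,y_2)$,

$$\operatorname{tr}XY=\sum_iX_{ii}y_i,\qquad \operatorname{tr}XYXY=\sum_{i,j}|X_{ij}|^2y_iy_j .$$

Since $X\ge0$, neither quartic sum decreases. The first increases strictly if $X>0$ and $y_1y_2<0$.

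As $1-\gamma>0$ and $\gamma\ge0$, minimality forces $Y$ to be semidefinite wherever $X>0$. By step 1 and continuity, any two values $R(x)$ and $R(x')$ are then comparable in the matrix order.

At a maximum $x_*$ of $\operatorname{tr}R$ we conclude that $R(x)\le R(x_*)$ for all $x$. Hence $R'(x_*)=0$, and by (4) $R$ is symmetric about $x_*$. If $\ell=\infty$, translate $x_*$ to zero. If $\ell<\infty$ and $x_*\ne0$, then $R$ vanishes at an interior point. There $R'=0$ too, because $R\ge0$, and this would give $R\equiv0$. So $R$ is even.

*3. Diagonal form.* Commuting (4) with $R$ and integrating gives $[\Lambda,M]=0$. Choose a basis in which both are diagonal, and write $R=(B_0+\mathbf B\cdot\boldsymbol\sigma)/\sqrt2$. Then $n=B_0^2+|\mathbf B|^2$ and $\mathbf f=2B_0\mathbf B$. The off-diagonal part of (4) reads

$$L_RB_1=L_RB_2=0,\qquad L_R=-\partial_x^2+\tfrac12\operatorname{tr}\Lambda-n-2\gamma B_0^2 .$$

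The Wronskian of $B_1$ and $B_2$ vanishes, so a rotation about the third axis makes $B_2=0$. Since $R$ is even, any odd variation $h$ of $B_2$ is tangent to the constraint. The second order condition for a minimum gives $\langle h,L_Rh\rangle\ge0$ for all odd $h$.

Suppose $B_1\not\equiv0$. It is even, and $\int B_0B_1=0$ because $M$ is diagonal. It therefore vanishes at some $x_0\in(0,\ell)$. The odd function

$$h=\operatorname{sgn}(x)\,B_1\,1_{|x|>x_0}$$

has $\langle h,L_Rh\rangle=0$, and so solves $L_Rh=0$. But it is nonzero and vanishes on an interval, which is impossible. ∎

*Proof of Theorem 1(a).* We prove the inequality for both symmetric and Hermitian $Q$. In either case

$$E[\sqrt\rho\,]\le E[Q].\tag{5}$$

For Hermitian $Q$ this is the contraction property. For symmetric $Q$, apply that property to $\begin{pmatrix}0&Q\\Q^\dagger&0\end{pmatrix}$, whose modulus is $\sqrt\rho\oplus\sqrt{\bar\rho}$.

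Rotate so that $M$ is diagonal. If $M$ is singular, one row of $Q$ vanishes. Then $\rho$ is diagonal and (5) gives the inequality. Assume now that $M>0$.

For $\gamma<0$ we use the mass redistribution argument of Lin and Chern [11]. Let $u_\pm(x)$ be the lengths of the two rows of $Q(x)$. Then

$$E[Q]\ge E[\operatorname{diag}(u_+,u_-)]+\frac{|\gamma|}2\int(f_1^2+f_2^2)\ge e(M).$$

For $0\le\gamma<1$ it suffices, by density and continuity of $e$, to treat $Q$ supported in a bounded interval. There the Hermitian problem has a minimizer by compact embedding, and taking its modulus makes it nonnegative. By Lemma 2 its energy is at least $e(M)$. The inequality now follows from (5).

Suppose equality holds for a symmetric $Q$. Then $\rho$ is diagonal in a fixed basis. For $\gamma<0$ this follows from the last display, and for $\gamma\ge0$ from Lemma 2 with $\ell=\infty$. By (5) and Lemma 1, $\sqrt\rho=\operatorname{diag}(\eta_+,\eta_-)$ after a translation.

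If $F>0$, then $\eta_+\ne\eta_-$ outside a discrete set. The identity $\rho Q=Q\bar\rho$ makes $Q$ diagonal, and equality in (5) makes its phases constant.

If $F=0$, then $Q=\eta_+V(x)$ with $V$ symmetric and unitary. Equality in (5) makes $V$ constant, and every such matrix has the form $UU^T$. In both cases $Q$ is a copy. ∎

*Proof of (b) and (c).* We first show that for nonzero $M_1,M_2\ge0$,

$$e(M_1+M_2)<e(M_1)+e(M_2).\tag{6}$$

The function $\operatorname{tr}\sqrt X\sqrt Y$ is jointly concave on nonnegative matrices [17]. Being homogeneous of degree one, it is superadditive. Hence $\operatorname{tr}(\sqrt X-\sqrt Y)^2$ is subadditive. Taking difference quotients, so is the kinetic energy of $\sqrt\rho$ as a function of $\rho$.

Let $\rho_i$ belong to oscillatons with matrices $M_i$. Then

$$e(M_1+M_2)\le E[\sqrt{\rho_1+\rho_2}\,]\le e(M_1)+e(M_2)-\int(n_1n_2+\gamma\,\mathbf f_1\cdot\mathbf f_2).$$

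The integral is at least $(1-|\gamma|)\int n_1n_2>0$, which proves (6).

The rest follows the scheme of Cazenave and Lions [18]. The sequence in (b) is bounded in $H^1$. It does not tend to zero uniformly, since $e<0$. After translations, a subsequence has a weak limit $\Phi\ne0$, and $M[\Phi^{(l)}-\Phi]\to M'$.

Both $M$ and $E$ split asymptotically between $\Phi$ and $\Phi^{(l)}-\Phi$. By (a),

$$e(M[\Phi]+M')\ge E[\Phi]+e(M')\ge e(M[\Phi])+e(M').$$

Now (6) forces $M'=0$. Hence $\mathcal E[\Phi]=0$ and the convergence is strong in $H^1$. This proves (b). Statement (c) follows from (b) and the conservation of $N$, $\mathbf F$ and $E$. ∎

### B. The threshold γ = 1

At $\gamma=1$ the diagonal entries of a diagonal $Q$ evolve independently. If both are present, an arbitrarily small relative velocity separates them, so the oscillaton is unstable.

For $\gamma>1$ every fundamental oscillaton with $\eta_\pm>0$ and $\mu_\pm>0$ is linearly unstable. Perturb $\eta_\pm$ by $u_\pm+iv_\pm$. Then $u_t=\mathcal L_-v$ and $v_t=-\mathcal L_+u$, where

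$$\mathcal L_-=\operatorname{diag}(-\partial_x^2+\mu_\pm-V_\pm),\qquad \mathcal L_+=\mathcal L_--2(c_{ij}\eta_i\eta_j),$$

with $c_{\pm\pm}=1+\gamma$ and $c_{\pm\mp}=1-\gamma$.

On odd functions $\mathcal L_-$ is strictly positive. Since $\mathcal L_+(\eta_+',\eta_-')^T=0$, the odd vector $u=(\eta_+',-\eta_-')^T$ gives

$$\langle u,\mathcal L_+u\rangle=8(1-\gamma)\int\eta_+\eta_-\eta_+'\eta_-'<0 .$$

The infimum of $\langle u,\mathcal L_+u\rangle/\langle u,\mathcal L_-^{-1}u\rangle$ over odd $u$ is thus a negative number $-\nu^2$. It is attained because the potentials decay. The minimizer gives a mode growing as $e^{\nu t}$.

We also record two bounds for later use. At $\gamma=1$ the diagonal problem has the value $-(N_+^3+N_-^3)/12$, which bounds $e$ from below for $\gamma<1$. The trial pair $\sqrt{N_\pm/N}\,A$ has energy $-N^3/48-\gamma NF^2/24$. These facts, and the limit $\gamma\uparrow1$ in Theorem 1(a), give

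$$\Big|e(N,F)+\frac{N^3}{48}\Big|\le\frac{NF^2}{16}\quad(|\gamma|<1),\qquad E_1[\Phi]\ge-\frac{N^3}{48}-\frac{NF^2}{16}.\tag{7}$$

### C. Nearly polar oscillatons

Let $0<|\gamma|<1$ and $R=\operatorname{diag}(\eta_+,\eta_-)$. In the notation of Lemma 2, Eq. (3) gives $L_RB_3=-\omega B_0/2$, and $F=2\int B_0B_3$.

Let $F\to0$ at fixed $N$. By Theorem 1(b), $B_0\to A$ and $B_3\to0$ in $L^2\cap L^\infty$. Hence $\mu_\pm\to k^2$, and $L_R$ tends to

$$L=-\partial_x^2+k^2-(1+2\gamma)A^2 .$$

Take $k=1$ for the moment, and let $P_l$ be the Legendre polynomials. The functions $\varphi_l=\operatorname{sech}x\,P_l'(\tanh x)$, $l\ge1$, form an orthogonal basis of $H^1$. They satisfy

$$(1-\partial_x^2)\varphi_l=l(l+1)\operatorname{sech}^2x\;\varphi_l,\qquad \int\varphi_l^2\operatorname{sech}^2x=\frac{2l(l+1)}{2l+1}.$$

Moreover $\int\varphi_l\operatorname{sech}x$ equals 2 for odd $l$ and 0 for even $l$. Since $2+4\gamma\ne l(l+1)$, the operator $L$ is invertible. Expanding and restoring $k$, we obtain

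$$\langle A,L^{-1}A\rangle=-\frac{16\,\Sigma(\gamma)}N,\qquad \Sigma(\gamma)=\sum_{l\ \mathrm{odd}}\frac{2l+1}{l(l+1)\,[2+4\gamma-l(l+1)]}.\tag{8}$$

The sum never vanishes. For $\gamma<0$ all terms are negative. On $(0,1]$ each term decreases with $\gamma$, and telescoping gives $\Sigma(1)=\frac38-\frac18=\frac14$.

From $F=-\omega\langle B_0,L_R^{-1}B_0\rangle$ we now get

$$\omega=\frac{NF}{16\,\Sigma(\gamma)}\,(1+o(1)),\qquad F\to0 .\tag{9}$$

## IV. Oscillaton collisions

We now use Cartesian components, in which $(\hat f^a)_{bc}=-i\varepsilon_{abc}$ and

$$\mathcal N(\Phi)=(1+\gamma)|\Phi|^2\Phi-\gamma(\Phi^T\Phi)\bar\Phi,\qquad \mathbf f=2\operatorname{Re}\Phi\times\operatorname{Im}\Phi .$$

We have $\int\Phi\Phi^\dagger=T+\frac12\mathbf F\cdot\hat{\mathbf f}$, where $T$ is real and symmetric. A polar soliton is $e^{ik^2t}A\,\mathbf d$ up to a phase, with a real unit vector $\mathbf d$, its director. It has $T=N\mathbf d\mathbf d^T$. A ferromagnetic soliton with $\mathbf F=N\mathbf s$ has $T=\frac N2(1-\mathbf s\mathbf s^T)$.

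Let $S_1(t,x)$ and $S_2(t,x)$ be fundamental oscillatons at rest at the origin, with data $N_j,\mathbf F_j,T_j$ at $t=0$. Put $p_1=p$, $p_2=-p$ and $\theta_j=p_jx-p^2t$. For any $t_0\le-1$, let $\Phi$ solve (1) with

$$\Phi(t_0,x)=\sum_je^{i\theta_j}S_j(t_0,x-2p_jt_0).$$

Define

$$\Delta^a=\frac1{8p}\Big[(1+3\gamma)(\mathbf F_1\times\mathbf F_2)^a+4(1-\gamma)\,\varepsilon_{abc}(T_1T_2)_{bc}\Big].\tag{10}$$

Write $\delta=p^{-1}\ln p$ and $\tau=K\delta$, where $K$ is a large constant. Constants may depend on $\gamma$, $S_1$ and $S_2$, but not on $p$, $t_0$ or $t$. The symbol $o(1)$ refers to $p\to\infty$, uniformly in $t_0$ and $t$.

**Theorem 2.** *Let $|\gamma|<1$ and let $p$ be large. For $\tau\le t\le e^p$ the following hold.*

*(a) In $L^2\cap L^\infty$,*

$$\Phi(t)=e^{ipx}\tilde S_1+e^{-ipx}\tilde S_2+o(1),$$

*where $\tilde S_j$ is a copy of $S_j$ centred at $2p_jt+o(1)(1+t)$.*

*(b) The half-line $x>0$ carries $N_1+O(\delta^2)$ atoms and spin $\mathbf F_1+\boldsymbol\Delta+O(\delta^2)$. The half-line $x<0$ carries $N_2+O(\delta^2)$ atoms and spin $\mathbf F_2-\boldsymbol\Delta+O(\delta^2)$.*

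*(c) Let $\gamma\ne0$, let $S_1$ be polar and let $S_2$ be polar or ferromagnetic. Then*

$$T(t):=\operatorname{Re}\int_{x>0}\Phi\Phi^\dagger=N_1\mathbf d(t)\mathbf d(t)^T+O(\delta),$$

*with $|\mathbf d|=1$ and $\mathbf d\cdot\boldsymbol\Delta=O(\delta^2)$. For $s,t\in[\tau,e^p]$,*

$$T(t)=\mathcal R(t-s)\,T(s)\,\mathcal R(t-s)^T+O(\delta+\delta^2|t-s|),\tag{11}$$

*where $\mathcal R(t)$ is the uniform rotation with angular velocity $-N_1\boldsymbol\Delta/(32\,\Sigma(\gamma))$.*

For the collisions in (c), formula (10) becomes

$$\begin{aligned}
\boldsymbol\Delta&=\frac{(1-\gamma)N_1N_2}{2p}\,(\mathbf d_1\cdot\mathbf d_2)\,\mathbf d_1\times\mathbf d_2&&\text{(polar–polar)},\\
\boldsymbol\Delta&=-\frac{(1-\gamma)N_1N_2}{4p}\,(\mathbf d_1\cdot\mathbf s_2)\,\mathbf d_1\times\mathbf s_2&&\text{(polar–ferromagnetic)}.
\end{aligned}\tag{12}$$

Thus $\boldsymbol\Delta\neq0$ unless the two axes are parallel or perpendicular. The population of $m=0$ is $T_{33}$. By (11), for any quantization axis not parallel to $\boldsymbol\Delta$, it oscillates with an amplitude of order one and with frequency

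$$|\omega|=\frac{N_1|\boldsymbol\Delta|}{16\,|\Sigma(\gamma)|}\propto\frac1p .\tag{13}$$

This is the frequency (9) of the oscillaton with spin $|\boldsymbol\Delta|$. The period is of order $p$, so the error in (11) stays small over many periods.

The setup of Fig. 2 of [6] has $N_j=1$, $p=3/4$ in our frame, and an angle $\pi/4$ between the axes. Formula (12) then gives $|\boldsymbol\Delta|=2/9\approx0.222$ for $\gamma=-1/3$ and $1/9\approx0.111$ for $\gamma=1/3$. Table I of [6] lists post-polar oscillatons with spins 0.2175 and 0.1106 at these couplings, although it does not say which collisions produced them.

### A. The crossing

Write $j'$ for the partner of $j$. We have the identity

$$\mathcal N\Big(\sum_je^{i\theta_j}u_j\Big)=\sum_je^{i\theta_j}\big(\mathcal N(u_j)+\mathcal A[u_{j'}]u_j\big)+\sum_je^{i(2\theta_j-\theta_{j'})}\mathcal B(u_j,u_{j'}),$$

where

$$\mathcal A[v]=(1+\gamma)(|v|^2+vv^\dagger)-2\gamma\bar vv^T,\qquad \mathcal B(u,v)=(1+\gamma)(v^\dagger u)u-\gamma(u^Tu)\bar v .$$

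Define

$$a_j(t,y)=i\int_{t_0}^t\mathcal A[S_{j'}(s,y+4p_js)]\,S_j(s,y)\,ds,$$

$$\Phi_{\rm app}=\sum_je^{i\theta_j}(S_j+a_j)+\frac1{8p^2}\sum_je^{i(2\theta_j-\theta_{j'})}\mathcal B(S_j,S_{j'}).$$

In the last line $S_j$ and $a_j$ are evaluated at $(t,x-2p_jt)$.

The profiles decay exponentially with all their derivatives. In every Sobolev norm, products containing both $S_1$ and $S_2$ are therefore $O(e^{-cp|t|})$, and $a_j=O(p^{-1}\min(1,e^{cpt}))$.

Insert $\Phi_{\rm app}$ into (1). The term $i\partial_ta_j$ cancels $\mathcal A[S_{j'}]S_j$. The operator $i\partial_t+\partial_x^2$ multiplies $e^{i(2\theta_j-\theta_{j'})}$ by $-8p^2$, which cancels $\mathcal B(S_j,S_{j'})$. Each remaining term contains either some $a_j$, or an overlap of $S_1$ and $S_2$ with a factor $O(p^{-1})$. In the norm

$$\|u\|_*=\|u\|_2+p^{-1}\|u_x\|_2$$

the residual is thus $O(p^{-1}\min(1,e^{cpt}))$.

Let $r=\Phi-\Phi_{\rm app}$, so that $\|r(t_0)\|_*\le Cp^{-2}e^{cpt_0}$. While $\|r\|_\infty\le1$,

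$$\|\mathcal N(\Phi)-\mathcal N(\Phi_{\rm app})\|_*\le C\|r\|_* .$$

As in [19], the rate $cp$ exceeds the Gronwall constant, so Duhamel's formula gives a bound uniform in $t_0$:

$$\|r(t)\|_*\le C\delta/p,\qquad t_0\le t\le\tau .\tag{14}$$

Since $\|r\|_\infty^2\le p\|r\|_*^2$, the assumption $\|r\|_\infty\le1$ is justified.

In $a_j(\tau)$ we freeze the time arguments of $S_1,S_2$ at zero and extend the integral to the whole line. The first step costs $\int|s|e^{-cp|s|}ds=O(p^{-2})$. The second costs $O(p^{-cK})$. Hence, in $H^1$,

$$(S_j+a_j)(\tau)=e^{i\mathcal K_{j'}/4p}S_j(\tau)+O(\delta/p),\tag{15}$$

$$\mathcal K_j=\int\mathcal A[S_j(0,x)]\,dx=(1+\gamma)N_j+(1-\gamma)T_j+\frac{1+3\gamma}2\,\mathbf F_j\cdot\hat{\mathbf f}.$$

The unitary factor preserves the atom number. To first order it changes the spin of $S_1$ by

$$\frac i{4p}\operatorname{tr}\Big(\hat f^a\big[\mathcal K_2,\;T_1+\tfrac12\mathbf F_1\cdot\hat{\mathbf f}\big]\Big).$$

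Only the antisymmetric part of the commutator contributes. It equals

$$(1-\gamma)[T_2,T_1]+\tfrac i4(1+3\gamma)(\mathbf F_2\times\mathbf F_1)\cdot\hat{\mathbf f}.$$

Using $\operatorname{tr}\hat f^a\hat f^b=2\delta_{ab}$, we find that the change is $\Delta^a$ of (10). The spin of $S_2$ changes by $-\Delta^a$.

### B. After the collision

We use a localized energy, in the spirit of [20]. Theorem 1 supplies the lower bound for each fragment.

Let $z=x/(2pt)$ and $\varpi=(1-4z^2)_+$. Let $\psi$ be the odd function with $\psi'\propto\varpi^{29}$ and $\psi=1$ for $z\ge\frac12$. Let $\Psi$ be its primitive which equals $|z|$ for $|z|\ge\frac12$. The two fragments, each seen in its rest frame, are

$$\phi_j=\chi_j\,e^{-2ip^2t\Psi(z)}\,\Phi,\qquad \chi_{1,2}=\sqrt{(1\pm\psi)/2}.$$

We measure the mass between them by

$$m=\int(1-\psi^2)\,n,\qquad \tilde m=\int\varpi^{27}n .$$

Since $1-\psi^2$ is comparable to $\varpi^{30}$, Hölder's inequality gives $\tilde m\le Cm^{9/10}$. The weights $\psi'$, $|\psi'''|$ and $\chi_j'^2$ are all bounded by $C\varpi^{27}$.

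At $t=\tau$ the oscillatons lie at distance $K\ln p$ from the region $|z|\le\frac12$. For large $K$, (14) and (15) show that $\phi_j(\tau)$ is within $O(\delta)$ of a copy of $S_j$ in $H^1$. They also give, at $t=\tau$,

$$N[\phi_j]=N_j+O(\delta^2),\qquad \mathbf F[\phi_{1,2}]=\mathbf F_{1,2}\pm\boldsymbol\Delta+O(\delta^2),\qquad p^2m=O(\delta^2).\tag{16}$$

*1. The localized energy.* With $J=\operatorname{Im}\Phi^\dagger\Phi_x$, put

$$\mathcal H=E-2p\int\psi J+p^2\int[1+2(z\psi-\Psi)]\,n .$$

Expanding the gradients of $\phi_j$ gives

$$\mathcal H=\sum_jE[\phi_j]+\int\Big[p^2q-\sum_j(\partial_x\chi_j)^2\Big]n-\frac12\int(1-\psi^2)W,$$

where $q=1-\psi^2+2(z\psi-\Psi)$.

The function $q$ is even, vanishes for $|z|\ge\frac12$, and has $q'=-2\psi'(\psi-z)$. On $[0,\frac12]$ concavity gives $0\le z\le\psi/2$. Hence $\frac12(1-\psi^2)\le q\le1-\psi^2$.

Also $0\le W\le n^2$, and conservation of energy gives $\|n\|_\infty\le Cp$. For $t\ge\tau$ we conclude that

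$$\tfrac14p^2m-C\tilde m\le\mathcal H-\sum_jE[\phi_j]\le p^2m .\tag{17}$$

*2. Its time derivative.* Equation (1) has the local conservation laws

$$\begin{gathered}
n_t+2J_x=0,\qquad \mathbf f_t+2\partial_x\operatorname{Im}\Phi^\dagger\hat{\mathbf f}\Phi_x=0,\\
J_t+\partial_x\big(2|\Phi_x|^2-W-\tfrac12n_{xx}\big)=0 .
\end{gathered}$$

Put $D=\partial_x-ipz$ and $\mathcal D=\int\psi'|D\Phi|^2$. These laws give

$$\dot{\mathcal H}=-\frac{2\mathcal D}t+\frac1t\int\psi'W+\frac1{8p^2t^3}\int\psi'''n,$$

$$\frac d{dt}\mathbf F[\phi_{1,2}]=\pm\frac1{2pt}\int\psi'\operatorname{Im}\Phi^\dagger\hat{\mathbf f}D\Phi .\tag{18}$$

The last formula also holds for $N[\phi_{1,2}]$, with $\hat{\mathbf f}$ replaced by 1.

Since $|n_x|\le2|\Phi||D\Phi|$, integration of $\partial_x(\sqrt{\psi'}\,n)$ gives

$$\|\sqrt{\psi'}\,n\|_\infty\le C(\mathcal D^{1/2}+\tilde m^{1/2}).$$

Together with $\int\sqrt{\psi'}\,n\le C\tilde m^{1/2}$, this yields $\int\psi'W\le\mathcal D+C\tilde m$. Therefore

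$$\dot{\mathcal H}\le(-\mathcal D+C\tilde m)/t .\tag{19}$$

*3. Closing the estimate.* Define

$$\mathcal X(t)=\sum_j\mathcal E[\phi_j(t)]+p^2m(t)+\int_\tau^t\mathcal D(s)\,\frac{ds}s,\qquad \mathcal X_*=\sup_{[\tau,e^p]}\mathcal X .$$

By Theorem 1(a) every term is nonnegative. In particular $\tilde m\le Cp^{-1.8}\mathcal X_*^{0.9}$.

On our time interval $\ln(t/\tau)\le2p$. By (18) and the Cauchy–Schwarz inequality, $N[\phi_j]$ and $\mathbf F[\phi_j]$ change by at most

$$Cp^{-1}\big(p\,\mathcal X_*\sup\tilde m\big)^{1/2}\le Cp^{-1.4}\mathcal X_*^{0.95}.\tag{20}$$

Integrate (19), and use (17), (20) and the Lipschitz continuity of $e$. The result is

$$\mathcal X_*\le C\mathcal X(\tau)+Cp^{-0.8}\mathcal X_*^{0.9}+Cp^{-1.4}\mathcal X_*^{0.95}.$$

Young's inequality now gives

$$\mathcal X_*\le C\mathcal X(\tau)+Cp^{-8}.\tag{21}$$

Since $\mathcal X(\tau)=O(\delta)$, both $m$ and the drift (20) are $O(p^{-2})$. The atom number and spin of each half-line differ from those of $\phi_j$ by $O(m)$. With (16), this proves Theorem 2(b).

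*4. Shapes and positions.* By Theorem 1(b), $\phi_j(t)$ is within $o(1)$ of a copy of $S_j$ in $H^1$. It remains to locate that copy.

Take a smooth odd function $\vartheta$, supported in $[-1,1]$ and positive on $(0,1)$. The density of $S_1$ decreases strictly in $|x|$, so $\int\vartheta'|S_1|^2>0$. The condition

$$\int\vartheta(x-y)\,n\,dx=0$$

thus defines a $C^1$ function $y(t)$ within $o(1)$ of the centre, as long as $y\ge3pt/2$. The continuity equation gives

$$(\dot y-2p)\int\vartheta'(x-y)\,n=2\int\vartheta'(x-y)\operatorname{Im}\phi_1^\dagger\partial_x\phi_1 .\tag{22}$$

Copies carry no current, so $\dot y=2p+o(1)$. As $y(\tau)=2p\tau+o(1)$, the condition $y\ge3pt/2$ never fails. The second fragment is treated in the same way.

Finally, $\Phi=e^{2ip^2t\Psi}\sum_j\chi_j\phi_j$, and the phase factor equals $e^{\pm ipx}$ for $\pm x\ge pt$. This proves Theorem 2(a).

### C. Post-polar oscillaton

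We now assume the hypotheses of Theorem 2(c).

*1. Distance from the polar soliton.* Each $S_j$ is a critical point of $E+\mu_+N$, so (16) gives $E[\phi_j(\tau)]=E[S_j]+O(\delta^2)$. The value of $e$ also changes by $O(\delta^2)$. For a polar soliton this follows from (7). For a ferromagnetic one it follows from the Lipschitz bound, because $\boldsymbol\Delta\perp\mathbf F_2$ by (12). Hence (21) gives $\mathcal X_*=O(\delta^2)$.

Since $F[\phi_1]=O(\delta)$, the first bound in (7) yields

$$E_\gamma[\phi_1]\le-N_1^3/48+C\delta^2 .$$

The same bound holds for $E_0[\phi_1]$. For $\gamma<0$ this is because $E_0\le E_\gamma$. For $\gamma>0$ use $E_\gamma=(1-\gamma)E_0+\gamma E_1$ and the second bound in (7).

The functional $E_0$ is $U(3)$ invariant. At $A\xi$, with $\xi$ a unit vector in $\mathbb C^3$, the Hessian of $E_0+k^2N$ is $-\partial_x^2+k^2-3A^2$ in the real direction $\xi$. In the other five real directions it is $-\partial_x^2+k^2-A^2$. By [21] these operators are coercive in $H^1$ on $\{A,A'\}^\perp$ and $\{A\}^\perp$ respectively.

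By step 4 above, $\phi_1$ is $o(1)$ close to the family $A(x-y)\xi$. Choose the member nearest in $L^2$. The remainder then meets all these orthogonality conditions, except that along $A\xi$. By the mass estimate, that component is quadratic in the remainder up to $O(\delta^2)$. Coercivity shows that the remainder is $O(\delta)$ in $H^1$.

As the spin is $O(\delta)$, the vector $\xi$ is real up to a phase and an error $O(\delta)$. The centre differs from $y(t)$ by $O(\delta)$. Thus

$$\phi_1=e^{i\theta}\big[A(x-y)\,\mathbf d+\boldsymbol\alpha+i\boldsymbol\beta\big],\qquad \|\boldsymbol\alpha\|_{H^1}+\|\boldsymbol\beta\|_{H^1}\le C\delta,$$

with real $\mathbf d,\boldsymbol\alpha,\boldsymbol\beta$ and $|\mathbf d|=1$. This gives $T=N_1\mathbf d\mathbf d^T+O(\delta)$, and by (22) $\dot y=2p+O(\delta)$. Computing the spin gives

$$\boldsymbol\Delta=2\,\mathbf d\times\langle A,\boldsymbol\beta\rangle+O(\delta^2),\tag{23}$$

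where profiles are centred at $y$. In particular $\mathbf d\cdot\boldsymbol\Delta=O(\delta^2)$.

*2. Motion of the director.* By (8) we may set

$$\lambda=\langle A,L^{-1}A\rangle^{-1}=-\frac{N_1}{16\,\Sigma},\qquad \zeta=\lambda L^{-1}A .$$

The function $\zeta$ is even and decays exponentially, and $\langle\zeta,A\rangle=1$. Put $u=e^{-i\theta_1}\Phi$ and $\mathbf b=\int\zeta(x-y)\,u\,dx$. Equation (1) gives

$$\dot{\mathbf b}=i\int[\zeta''u+\zeta\,\mathcal N(u)]-(\dot y-2p)\int\zeta'u .$$

For $x\ge pt$ the field $u$ equals $\phi_1$ up to a phase independent of $x$, which we absorb into $\theta$. The region $x<pt$ contributes $O(\delta^2)$ if $K$ is large. The last term is $O(\delta^2)$ because $\int\zeta'A=0$.

Hence $\mathbf b=e^{i\theta}\mathbf d+O(\delta)$. Since $A''+A^3=k^2A$, the vector

$$\mathbf c=e^{-i\theta}(\dot{\mathbf b}-ik^2\mathbf b)$$

is $O(\delta)$. To first order, the part of $e^{-i\theta}\mathcal N(u)$ perpendicular to $\mathbf d$ is $A^2\boldsymbol\alpha_\perp+i(1+2\gamma)A^2\boldsymbol\beta_\perp$. Using (23), we obtain

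$$\operatorname{Re}\mathbf c_\perp=\langle L\zeta,\boldsymbol\beta_\perp\rangle+O(\delta^2)=\frac\lambda2\,\boldsymbol\Delta\times\mathbf d+O(\delta^2).$$

The matrix $P=\operatorname{Re}(\mathbf b\mathbf b^\dagger)/|\mathbf b|^2$ does not depend on the phase of $\mathbf b$, and $P=\mathbf d\mathbf d^T+O(\delta)$. With $\Omega\mathbf v=\frac\lambda2\boldsymbol\Delta\times\mathbf v$, it obeys

$$\dot P=(\operatorname{Re}\mathbf c_\perp)\mathbf d^T+\mathbf d(\operatorname{Re}\mathbf c_\perp)^T+O(\delta^2)=[\Omega,P]+O(\delta^2).$$

Since $e^{t\Omega}=\mathcal R(t)$ is orthogonal, integration gives (11). This completes the proof of Theorem 2. ∎

## V. Summary

For $-1<\gamma<1$, fundamental oscillatons are exactly the ground states at fixed atom number and fixed length of the total spin. They are therefore orbitally stable. This includes the polar soliton in a ferromagnetic condensate. Stability is lost at the integrable point.

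In a fast collision two oscillatons exchange the spin (10) and keep their shapes up to time $e^p$. A polar soliton which receives spin from a polar or ferromagnetic partner oscillates at the frequency (13). Slow collisions, later times and the decay of the emitted radiation are not covered by these results.

## Appendix: Uniqueness of the fundamental profile

Let $|\gamma|<1$, and let $\eta$ be a nonzero component of a fundamental profile. It is positive, and $\mu>0$, since otherwise (3) would make it concave on the whole line. It therefore decays exponentially.

The potential $V$ is analytic and strictly decreasing for $x>0$. By (3), $\eta''$ changes sign exactly once there. It follows that $\eta''(0)<0$ and that $\eta'<0$ for $x>0$.

We use the height function employed by Delgadino, Yan and Yao [22] for aggregation–diffusion equations. With $r=\eta^2$ and $x>0$, put

$$s(x)=\int\min\{r(y),r(x)\}\,dy,\qquad h(s(x))=r(x).$$

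Then $ds=2xr'\,dx$, and $s$ ranges over $(0,\int r)$. A dot now denotes $d/ds$. We have $\dot h=1/(2x)$ and $\ddot h=1/(4x^3|r'|)$. Slicing the densities horizontally gives

$$\int\eta'^2dx=\int\mathcal T\,ds,\quad \mathcal T=\frac{\dot h^4}{h\ddot h},\qquad \int r_ir_j\,dx=\iint\min\{\dot h_i(s),\dot h_j(s')\}\,ds\,ds' .$$

The minimum is a concave function. The function $\mathcal T$ is strictly convex in $(\dot h,h,\ddot h)$. Indeed, for relative increments $(a,b,c)$ its second differential is

$$\mathcal T\,[12a^2-8a(b+c)+(b+c)^2+b^2+c^2],$$

which is positive definite.

Let $\tilde\eta_\pm$ be a second fundamental profile with the same masses. For each component put

$$g=\tilde h-h,\qquad w=-\eta'/\eta,\qquad G=-2\int_0^xyV'(y)\,dy .$$

The set where $\dot h_j>1/(2x)$ has measure $-2\int_0^xyr_j'\,dy$. Concavity therefore gives

$$\int(\tilde W-W)\,dx\le\sum_\pm\int G\,\dot g\,ds .\tag{A1}$$

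Convexity gives

$$\tilde{\mathcal T}-\mathcal T-G\dot g\ \ge\ (4w-G)\dot g-4x^2\eta'^2\,\ddot g-\frac w{2xr}\,g=\frac d{ds}\big[Zg-4x^2\eta'^2\dot g\big],\tag{A2}$$

where $Z=2\int_0^xw^2$. To check the equality, note that $w'=w^2-\mu+V$ by (3). Hence

$$Z=2w+2\mu x-2\int_0^xV,\qquad \dot Z=-\frac w{2xr},\qquad \frac d{ds}(4x^2\eta'^2)=-2w+2x(\mu-V).$$

The bracket in (A2) vanishes at both ends. As $x\to0$, the difference $\int r-s$ is comparable to $x^3$ for both profiles. So $\dot g=O(1/x)$, while $\eta'=O(x)$ and $Z\to0$. As $x\to\infty$, we have $Z=O(x)$, $g=O(s)$ and $\dot g\to0$, while $s$ and $\eta'$ are exponentially small.

Integrating (A2), summing over the components and using (A1), we get $E[\tilde\eta]\ge E[\eta]$, with strict inequality unless $g\equiv0$. Exchanging the two profiles shows that they coincide. ∎
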